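\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\va}{{\boldsymbol a}}
\newcommand{\vb}{{\boldsymbol b}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\bfseries Marcus's permanent inequality\\
for arbitrarily many blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a positive semidefinite matrix be divided into $m\times m$ blocks of
size $k$. Marcus conjectured that its permanent is at least the permanent
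of the matrix formed by the permanents of the blocks. We prove this, with
the case of equality, for every $k\ge11$ and every $m$. For $k\ge20$ the
block permanents may be replaced by their absolute values. This gives
Lieb's permanental dominance for all wreath products $\sym k\wr K$ with
$k\ge20$ and all characters coming from $K$. For $3\le k\le10$ we obtain
the inequality under a smallness condition which does not depend on $m$.
The conjecture is not settled here for $2\le k\le10$.

\smallskip\noindent
\textbf{2020 Mathematics Subject Classification:} 15A15, 15A45, 20C30.
\end{abstract}

\tableofcontents

\section{Outside the wreath product}

Let $A=(a_{pq})$ be a positive semidefinite Hermitian matrix of size $km$,
divided into $k\times k$ blocks $A_{ij}$. Its permanent is a sum over
$\sym{km}$. The permutations which carry blocks to blocks form the wreath
product $\sym k\wr\sym m$, and their share of the sum is
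\begin{equation*}
\sum_{w\in\sym k\wr\sym m}\prod_{p=1}^{km}a_{p\,w(p)}
=\per\bigl(\per A_{ij}\bigr)_{1\le i,j\le m}.
\end{equation*}
The other terms are complex numbers with no evident sign, and one is led
to ask:

\begin{quote}\itshape
``Can the permutations which tear the blocks apart contribute a negative
amount?''
\end{quote}

Marcus conjectured that they cannot, that is,
\begin{equation}\label{eq:marcus}
\per A\ge\per\bigl(\per A_{ij}\bigr)_{1\le i,j\le m}
\end{equation}
(see \cite{MM} and \cite[Conjecture 9]{CW}). This is the case of the
trivial character of $\sym k\wr\sym m$ in Lieb's permanental dominance
conjecture (see \cite{W}). Lieb \cite{L1} proved \eqref{eq:marcus} for
$m=2$. Recently Tubbenhauer \cite{T} has treated up to four blocks, five
blocks with $k\ge3$, and further cases in which $k$ is large in terms of
$m$. For $k=2$ and $A_{ij}=\diag(b_{ij},c_{ij})$, the inequality is
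Chollet's conjecture $\per B\per C\ge\per(b_{ij}c_{ij})$, which has just
been proved by Zhang \cite{Z}. To our knowledge, there was no $k\ge2$ for
which \eqref{eq:marcus} was known for all $m$. The purpose of this paper
is to prove it for all $m$ and all $k\ge11$.

The wreath product also appears in the work of Kimoto and Wakayama \cite{KW} on the
$\alpha$-determinant, which is the permanent at $\alpha=1$. They sum first
over the Young subgroup $\sym k^m$ and use the degeneration at the singular
value $\alpha=-1/k$. A sum over $\sym{km}$ then collapses to a relative
invariant of the wreath product. For instance,
$\det^{(-1/k)}(B\otimes\boldsymbol1_k)=(k!/k^k)^m(\det B)^k$, where
$\boldsymbol1_k$ is the all-one matrix. For the
permanent, we obtain inequalities in place of identities. Summation
over $\sym k^m$ turns each block into an element of $\mathcal S^k(V)$, and
the two sides of \eqref{eq:marcus} become squared norms in
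$\mathcal S^{km}(V)$ and $\mathcal S^m(\mathcal S^k(V))$ (compare
\cite[Section 5]{KW}). The singular value formally resembles the
threshold $\alpha=-1/q$ down to which the form
$\tr(C^*C)+\alpha|\tr C|^2$ is nonnegative in rank $q$. In
Section \ref{sec:basic} this gives a margin of $2^k-1$ for two blocks.
The passage from two blocks to many is analytic.

In Section \ref{sec:crowd} we show that $\per A$ is large if many blocks
are correlated with a single one. In a minimal counterexample, each block
therefore has in effect only $O(k)$ neighbours, however large $m$ is.
The two-block margin then forces all the correlations to be weak.

Weak correlations require a lower bound for $\per A$ which loses nothing
for block diagonal matrices, and whose logarithm adds up the
contributions of all pairs of blocks. We prove such a bound in
Section \ref{sec:weak} (Proposition \ref{prop:extensive}); it is the main
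new ingredient. In Section \ref{sec:main} we deduce \eqref{eq:marcus} for
$k\ge11$ (Theorem \ref{thm:main}), and a stronger inequality for $k\ge20$
which covers other groups and characters (Theorem \ref{thm:abs}).

Two devices used below also occur in Zhang's proof \cite{Z}. One is to
apply Lieb's inequality to a minimal counterexample in order to control
the effect of deleting two indices. The other is to replace the factors
of a Gaussian moment, one at a time, by positive weights with subharmonic
logarithm. The relation between plurisubharmonicity and Gaussian
correlation is studied by Barthe and Cordero-Erausquin \cite{BC}.

\subsection*{Conventions}

We put $[m]=\{1,\dots,m\}$ and write $T-i$ for $T\setminus\{i\}$. For
Hermitian matrices, $X\succeq Y$ means that $X-Y$ is positive
semidefinite. Operators carry the Hilbert--Schmidt norm. We assume
$k\ge2$, and $\gamma$ denotes Euler's constant.

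For a function $H$ on $\C^d$ we put
$\E[H]=\pi^{-d}\int H(z)e^{-|z|^2}dz$. Holomorphic polynomials have the
inner product $\ip fF=\E[f\overline F]$. The adjoint of multiplication by
$z_a$ is $\partial_a=\partial/\partial z_a$. For linear forms we have
Wick's formula
\begin{equation}\label{eq:wick}
\ip{\ell_1\dotsb\ell_n}{\ell'_1\dotsb\ell'_n}
=\per\bigl(\ip{\ell_p}{\ell'_q}\bigr)_{1\le p,q\le n}.
\end{equation}
To a polynomial $F$ we attach the positive semidefinite matrix
$\rho_F=(\ip{\partial_aF}{\partial_bF})_{1\le a,b\le d}$.

If a diagonal entry of $A$ is zero, then $A$ and $(\per A_{ij})$ both have
a zero row. We therefore assume that the diagonal is positive. Write $A$
as the Gram matrix of nonzero linear forms $\ell_{ir}$
($i\in[m]$, $r\in[k]$), and put $f_i=\ell_{i1}\dotsb\ell_{ik}$. Rescaling
the forms multiplies both sides of \eqref{eq:marcus} by the same positive
number. So we may and do assume that $\|f_i\|=1$ and
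$\|\ell_{i1}\|=\dots=\|\ell_{ik}\|$. We put
\begin{gather*}
G_{ij}=\ip{f_i}{f_j}=\per A_{ij},\qquad
g_{ij}=|G_{ij}|\le1,\qquad \rho_i=\rho_{f_i},\\
P(S)=\Bigl\|\prod_{i\in S}f_i\Bigr\|^2,\qquad
Q(S)=\per(G_{ij})_{i,j\in S}\qquad(S\subset[m]),
\end{gather*}
with $P(\emptyset)=Q(\emptyset)=1$. With $P=P([m])$ and $Q=Q([m])$, the
inequality \eqref{eq:marcus} reads $P\ge Q$.

\section{Basic properties of block permanents}\label{sec:basic}

We begin with a form of a classical identity (see \cite{NS,R}). For
polynomials $f,F$, define an operator on polynomials by
\begin{equation*}
C_r(f,F)u=\sum_{|\va|=r}\frac1{\va!}\ip u{\partial^\va f}\,\partial^\va F,
\end{equation*}
where $\va$ runs over multi-indices.

\begin{lem}\label{lem:product}
If $f$ is homogeneous of degree $n$ and $F$ is any polynomial, then
$\|fF\|^2=\sum_{r=0}^n\|C_r(f,F)\|^2$. Consequently,
\begin{gather}
\|fF\|^2\ge\|f\|^2\|F\|^2+\tr(\rho_f\rho_F),\label{eq:first}\\
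\sum_a\|(\partial_af)F\|^2\le n\|fF\|^2.\label{eq:grad}
\end{gather}
Equality holds in \eqref{eq:first} when $n=1$.
\end{lem}

\begin{proof}
For any four polynomials,
\begin{equation*}
\ip{fF}{f'F'}=\sum_{\va,\vb}\frac1{\va!\,\vb!}
\ip{\partial^\va F}{\partial^\vb F'}\ip{\partial^\vb f}{\partial^\va f'}.
\end{equation*}
Indeed, this holds for four exponentials of linear forms because
$\ip{e^\ell}{e^{\ell'}}=e^{\ip\ell{\ell'}}$, and one compares Taylor
coefficients. Take $f'=f$ and $F'=F$. By homogeneity only the terms with
$|\va|=|\vb|$ survive, and those with $|\va|=|\vb|=r$ add up to
$\|C_r(f,F)\|^2$. The terms $r=0,1$ give \eqref{eq:first}. By Euler's
identity, the left side of \eqref{eq:grad} is
$\sum_r(n-r)\|C_r(f,F)\|^2$.
\end{proof}

In particular we have Lieb's inequality \cite{L1}
\begin{equation}\label{eq:lieb}
P(S\cup T)\ge P(S)P(T)\qquad(S\cap T=\emptyset).
\end{equation}
In the same way $1=\|f_i\|\ge\prod_r\|\ell_{ir}\|$, so that
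$\|\ell_{ir}\|\le1$. A derivative of $f_i$ in a given direction vanishes
identically if and only if all the $\ell_{ir}$ vanish in that direction.
Hence the range of $\rho_i$ is spanned by the coefficient vectors of
$\ell_{i1},\dots,\ell_{ik}$, and $\rho_i$ has rank at most $k$.

If $C$ is an operator of rank at most $q$, then
\begin{equation}\label{eq:singular}
\tr(C^*C)-\frac1q|\tr C|^2\ge0,
\end{equation}
by the Cauchy--Schwarz inequality for $C$ and the projection on its image.
This gives the following refinement of Lieb's theorem for two blocks. We
claim no novelty for it; compare the two-block estimate in \cite{T}.

\begin{lem}\label{lem:pair}
For $i\ne j$, we have $P(\{i,j\})\ge1+(2^k-1)g_{ij}^2$.
\end{lem}

\begin{proof}
The image of $C_r=C_r(f_i,f_j)$ lies in the span of the products of $k-r$
factors of $f_j$. Its rank is thus at most $\binom kr$. Since
$\sum_{|\va|=r}z^\va\partial^\va f_j/\va!=\binom krf_j$, its trace is
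$\binom krG_{ji}$. By \eqref{eq:singular},
$\|C_r\|^2\ge\binom krg_{ij}^2$. Sum over $1\le r\le k$ and add
$\|C_0\|^2=1$.
\end{proof}

\begin{ex}\label{ex:degenerate}
Equality holds for $f_1=f_2=z_1\dotsb z_k$. Next, let $0<\varepsilon<1$ and
\begin{equation*}
f_1=\frac{z_1^k}{\sqrt{k!}},\qquad
f_2=\frac{\varepsilon z_1^k+\sqrt{1-\varepsilon^2}\,z_2^k}{\sqrt{k!}}.
\end{equation*}
Both are products of linear forms, and
\begin{equation*}
P=1+\Bigl(\binom{2k}k-1\Bigr)\varepsilon^2,\qquad Q=1+\varepsilon^2.
\end{equation*}
Thus $P-1$ and $Q-1$ can tend to zero at the same rate.
\end{ex}

We next estimate the effect on $Q$ of deleting an index.

\begin{lem}\label{lem:delete}
Let $i\in T\subset[m]$. Then $Q(T)\ge Q(T-i)\ge1$, and
\begin{equation}\label{eq:del1}
\sqrt{Q(T)-Q(T-i)}\le\sum_{j\in T-i}g_{ij}\sqrt{Q(T-i-j)}.
\end{equation}
For $S\subset T-i$ we have
\begin{equation}\label{eq:del2}
\sqrt{\frac{Q(T)}{Q(T-i)}-1}\le\sqrt{|S|}+\sum_{j\in(T-i)\setminus S}g_{ij},
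\end{equation}
and for $j\in T-i$ we have
\begin{multline}\label{eq:del3}
\sqrt{Q(T-j)-Q(T-i-j)}\\
\le\sqrt{Q(T)-Q(T-i)}+g_{ij}\sqrt{Q(T-i-j)}.
\end{multline}
\end{lem}

\begin{proof}
Write $G$ as the Gram matrix of linear forms $L_1,\dots,L_m$ of norm one,
and put $\Phi_T=\prod_{j\in T}L_j$. Then $Q(T)=\|\Phi_T\|^2$ by
\eqref{eq:wick}. The adjoint $D_i$ of multiplication by $L_i$ is the
derivative along a unit vector, and $D_iL_j=G_{ji}$. The equality case of
\eqref{eq:first} gives
\begin{equation*}
Q(T)-Q(T-i)=\|D_i\Phi_{T-i}\|^2.
\end{equation*}
This proves the first assertion. The Leibniz rule gives
\begin{equation*}
D_i\Phi_{T-i}=(D_i\Phi_S)\Phi_{(T-i)\setminus S}
+\sum_{j\in(T-i)\setminus S}G_{ji}\Phi_{T-i-j}.
\end{equation*}
For $S=\emptyset$ we get \eqref{eq:del1}. In general, the first term has
norm at most $\sqrt{|S|}\,\|\Phi_{T-i}\|$ by \eqref{eq:grad}, and
$\|\Phi_{T-i-j}\|\le\|\Phi_{T-i}\|$. This proves \eqref{eq:del2}. Finally,
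for $F=\Phi_{T-i-j}$ we have
\begin{equation*}
\|D_iF\|\le\|L_jD_iF\|=\|D_i(L_jF)-G_{ji}F\|,
\end{equation*}
and \eqref{eq:del3} follows.
\end{proof}

\section{Blocks crowding around a given block}\label{sec:crowd}

We recall the inequality of Carlen, Lieb and Loss \cite{CLL}: a complex
$k\times k$ matrix $B$ with rows $b_1,\dots,b_k$ satisfies
\begin{equation}\label{eq:cll}
|\per B|^2\le k!^2\prod_{r=1}^k\frac{|b_r|^2}k,
\end{equation}
where $|\cdot|$ is the Euclidean norm. We combine it with evaluation at a
Gaussian random point, a method used for permanents in \cite{AGOS}. Put
\begin{equation*}
\nu_k=\frac{e^{1+\gamma}\,k!^{2/k}}k.
\end{equation*}

\begin{lem}\label{lem:crowd}
If $i\in[m]$, $S\subset[m]$ and $|S|=N\ge1$, then
\begin{equation*}
P(S)\ge\Bigl(\frac N{\nu_k}\Bigr)^{kN}\prod_{j\in S}g_{ij}^2.
\end{equation*}
\end{lem}

\begin{proof}
We may assume that $g_{ij}>0$ for $j\in S$. Let $u_s$ be the coefficient
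vector of $\ell_{is}$. Take independent standard complex Gaussian
variables $\xi_1,\dots,\xi_k$, and put
$\zeta=k^{-1/2}\sum_s\xi_s\overline{u_s}$. Since $\|\ell_{is}\|\le1$, we
have $\E|\zeta|^2\le1$, and hence $\E\log|\zeta|^2\le0$.

The variable
$\ell_{jr}(\zeta)=k^{-1/2}\sum_s\xi_s\ip{\ell_{jr}}{\ell_{is}}$ is complex
Gaussian of variance $|b_r|^2/k$, where $b_r$ is the $r$-th row of
$A_{ji}$. From $\E\log|\xi_1|^2=-\gamma$ and \eqref{eq:cll} we get
\begin{equation*}
\E\log|f_j(\zeta)|^2\ge\log\frac{g_{ij}^2}{k!^2}-k\gamma.
\end{equation*}
The polynomial $F=\prod_{j\in S}f_j$ is homogeneous of degree $n=kN$, so
the Cauchy--Schwarz inequality gives
$n!\,|F(\zeta)|^2\le\|F\|^2|\zeta|^{2n}$. Taking logarithms and
expectations, we obtain
\begin{equation*}
P(S)\ge n!\,e^{-\gamma n}\,k!^{-2N}\prod_{j\in S}g_{ij}^2.
\end{equation*}
It remains to use $n!\ge(n/e)^n$.
\end{proof}

The successive ratios $(1+1/k)^{-k}$ of the sequence $k!/k^k$ decrease.
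Hence so does $\nu_k/k=e^{1+\gamma}(k!/k^k)^{2/k}$. As
$\nu_{11}/11=0.964\ldots$, we have
\begin{equation}\label{eq:nu}
\nu_k\le\Bigl(1+\frac{2e^{-k/2}}{k-2}\Bigr)\nu_k\le k\qquad(k\ge11).
\end{equation}

\begin{prop}\label{prop:rows}
Let $k\ge11$ and $M\ge1$. Suppose that $P(S)\le M^{|S|}$ for all
$S\subset[m]$. Then, for each $i$, the $N$-th largest of the numbers
$g_{ij}$ $(j\ne i)$ is at most $\sqrt M\,(k/N)^{k/2}$, and
\begin{equation}\label{eq:rows}
\sum_{j\ne i}\min\{g_{ij},t\}\le kM^{1/k}\,t^{1-2/k}\qquad(t>0).
\end{equation}
\end{prop}

\begin{proof}
List the nonzero numbers $g_{ij}$ $(j\ne i)$ as $x_1\ge x_2\ge\dotsb$, and
put $b=\nu_kM^{1/k}$. Lemma \ref{lem:crowd} gives
$x_1\dotsb x_N\le(b/N)^{kN/2}$. This implies the first assertion.

Put $\phi(x)=\min\{x\log t,\ \frac{kx}2\log(b/x)\}$ for $x>0$ and
$\phi(0)=0$. Put also $a_j=\log\min\{x_j,t\}$ and
$c_j=\phi(j)-\phi(j-1)$. The sequence $(a_j)$ is nonincreasing, and
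$\sum_{j\le N}(c_j-a_j)\ge0$ for every $N$. By convexity and summation by
parts,
\begin{equation*}
\sum_j(e^{c_j}-e^{a_j})\ge\sum_je^{a_j}(c_j-a_j)\ge0.
\end{equation*}
Jensen's inequality gives $e^{c_j}\le\int_{j-1}^je^{\phi'(x)}dx$. With
$x_*=bt^{-2/k}$, the integrand is $t$ for $x<x_*$ and
$te^{-k/2}(x_*/x)^{k/2}$ for $x>x_*$. Therefore
\begin{equation*}
\sum_je^{a_j}\le\int_0^\infty e^{\phi'(x)}dx
=\Bigl(1+\frac{2e^{-k/2}}{k-2}\Bigr)tx_*,
\end{equation*}
and \eqref{eq:rows} follows from \eqref{eq:nu}.
\end{proof}

\section{A lower bound from softened factors}\label{sec:weak}

We have $P=\E[\prod_i|f_i|^2]$. We shall replace the factors $|f_i|^2$ by
weights without zeros. Call $H$ a \emph{weight} if it is a nonzero finite
sum $\sum_n|F_n|^2$ with holomorphic polynomials $F_n$. Products of
weights are weights. We write $\partial\bar\partial H$ for the matrix
$(\partial^2H/\partial z_a\partial\bar z_b)$, and put
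\begin{equation*}
\rho[H]=\E[\partial\bar\partial H]=\sum_n\rho_{F_n}\succeq0.
\end{equation*}
For $\sigma\succeq0$ with $\tr\sigma<1$, define the weight
\begin{equation*}
h_\sigma(z)=1-\tr\sigma+\sum_{a,b}\sigma_{ab}z_a\bar z_b.
\end{equation*}
The last sum is $\sum_n|\ell_n|^2$ for some linear forms with
$\sum_n\rho_{\ell_n}=\sigma$. Hence \eqref{eq:first} and its equality case
give, for any weight $H$,
\begin{equation}\label{eq:compare}
\E[|f_i|^2H]\ge\E[H]+\tr(\rho_i\,\rho[H]),\qquad
\E[h_\sigma H]=\E[H]+\tr(\sigma\,\rho[H]).
\end{equation}
The advantage of the factors $h_\sigma$ is that their contributions to
$\rho[H]$ cannot cancel one another.

\begin{lem}\label{lem:levi}
Let $H=H_0\prod_{j\in J}h_j$, where $H_0$ is a weight,
$h_j=h_{\sigma_j}$ and $\tr\sigma_j\le s<1$. Then
\begin{equation*}
\rho[H]\succeq(1-s)\sum_{j\in J}\frac{\E[H/h_j]^2}{\E[H]}\,\sigma_j.
\end{equation*}
\end{lem}

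\begin{proof}
We work off the zero set of $H_0$, which has measure zero. By the
Cauchy--Schwarz inequality, $\partial\bar\partial\log H_0\succeq0$. For
the same reason, the column vector $\partial h_j=(\partial_ah_j)_a$
satisfies
$(\partial h_j)(\partial h_j)^*\preceq(h_j-1+\tr\sigma_j)\sigma_j$. Thus
\begin{equation*}
\partial\bar\partial\log h_j
=\frac{\sigma_j}{h_j}-\frac{(\partial h_j)(\partial h_j)^*}{h_j^2}
\succeq\frac{1-s}{h_j^2}\,\sigma_j.
\end{equation*}
It follows that
\begin{equation*}
\partial\bar\partial H\succeq H\,\partial\bar\partial\log H
\succeq(1-s)\sum_{j\in J}\frac H{h_j^2}\,\sigma_j.
\end{equation*}
Integrate, and use $\E[H/h_j]^2\le\E[H/h_j^2]\,\E[H]$.
\end{proof}

\begin{prop}\label{prop:extensive}
Let $0\preceq\sigma_i\preceq\rho_i$ and $\tr\sigma_i\le s<1$ for
$i\in[m]$, and put
\begin{equation*}
X_{ij}=\tr(\rho_i\sigma_j)+\tr(\rho_j\sigma_i).
\end{equation*}
Suppose that the numbers $w_{ij}=w_{ji}\ge0$ $(i\ne j)$ satisfy
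\begin{equation*}
\sum_{j\ne i}w_{ij}\le\omega\quad(i\in[m]),\qquad
w_{ij}\le\tfrac12(1-s)e^{-8\omega}X_{ij}.
\end{equation*}
Then $\log P\ge\sum_{i<j}w_{ij}$.
\end{prop}

\begin{proof}
Put $h_j=h_{\sigma_j}$ and $\lambda_{ij}=2w_{ij}/X_{ij}$, with
$\lambda_{ij}=0$ if $X_{ij}=0$. Then
$\lambda_{ij}\le(1-s)e^{-8\omega}$. For $T\subset[m]$ and $0\le p\le m$,
define
\begin{equation*}
Z(T,p)=\E\Bigl[\prod_{j\in T,\,j\le p}h_j\prod_{j\in T,\,j>p}|f_j|^2\Bigr],
\qquad
U(T,p)=\sum_{\substack{i,j\in T\\ j<i}}\lambda_{ij}\tr(\tau_i\sigma_j),
\end{equation*}
where $\tau_i=\sigma_i$ for $i\le p$ and $\tau_i=\rho_i$ for $i>p$. The
terms of $U(T,p)$ are nonnegative. Those which involve a given index $i$
add up to at most $\sum_{j\ne i}\lambda_{ij}X_{ij}\le2\omega$.

We prove that $Z(T,p)\ge e^{U(T,p)}$ by induction on
$|T|+|\{j\in T: j>p\}|$. This is clear for $T=\emptyset$. Let
$T\ne\emptyset$, write $Z=Z(T,p)$ and $U=U(T,p)$, and suppose that
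$Z<e^U$. We distinguish two cases.
\begin{itemize}
\item If $T$ has an element greater than $p$, let $i$ be the least one.
Put $(T',p')=(T,i)$ and $\Delta=\rho_i-\sigma_i$.
\item Otherwise let $i=\max T$. Put $(T',p')=(T-i,p)$ and
$\Delta=\sigma_i$.
\end{itemize}
In both cases $\Delta\succeq0$, every element of $J=\{j\in T: j<i\}$ is at
most $p$, and
\begin{equation*}
u:=U-U(T',p')=\sum_{j\in J}\lambda_{ij}\tr(\Delta\sigma_j).
\end{equation*}
Let $H$ be the integrand of $Z(T-i,p)$. By \eqref{eq:compare},
\begin{equation*}
Z\ge Z(T',p')+\tr(\Delta\,\rho[H]),\qquad \E[H]\le Z<e^U.
\end{equation*}
The induction hypothesis gives $Z(T',p')\ge e^{U-u}$ and
\begin{equation*}
\E[H/h_j]=Z(T-i-j,p)\ge e^{U-4\omega}\qquad(j\in J).
\end{equation*}
Lemma \ref{lem:levi} now yields
\begin{equation*}
Z\ge e^{U-u}+(1-s)e^{U-8\omega}\sum_{j\in J}\tr(\Delta\sigma_j)
\ge e^U(e^{-u}+u)\ge e^U.
\end{equation*}
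This contradiction completes the induction.

Taking $(T,p)=([m],0)$, we get
$\log P\ge\sum_{j<i}\lambda_{ij}\tr(\rho_i\sigma_j)$. Reversing the order
of the blocks, we get
$\log P\ge\sum_{j<i}\lambda_{ij}\tr(\rho_j\sigma_i)$. The mean of these
two inequalities is the assertion.
\end{proof}

To compare $X_{ij}$ with $g_{ij}$, we use the following standard
consequence of Lieb's concavity theorem \cite{L2,U}. If $\Omega,\Omega'$
are positive semidefinite operators on a tensor product of two
finite-dimensional Hilbert spaces, and $\Omega_1,\Omega_1'$ are their
partial traces over the second factor, then
\begin{equation}\label{eq:monotone}
\tr\bigl(\sqrt\Omega\sqrt{\Omega'}\bigr)
\le\tr\bigl(\sqrt{\Omega_1}\sqrt{\Omega_1'}\bigr).
\end{equation}

\begin{lem}\label{lem:truncate}
Let $\theta>0$, and let $\sigma_i$ be obtained from $\rho_i$ by replacing
each eigenvalue $\mu$ by $\min\{\mu,\theta\}$. Then
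$0\preceq\sigma_i\preceq\rho_i$ and $\tr\sigma_i\le k\theta$. Moreover,
$X_{ij}\ge kg_{ij}^2$ whenever $g_{ij}\le\theta$.
\end{lem}

\begin{proof}
The first assertion holds because $\rho_i$ has rank at most $k$. Identify
$f_i$ with the symmetric tensor
$(\partial_{a_1}\dotsb\partial_{a_k}f_i/\sqrt{k!})$ in
$(\C^d)^{\otimes k}$. This preserves inner products. The partial trace of
the projection on $f_i$ over all factors but one is $\rho_i/k$. Take
singular value decompositions
\begin{equation*}
f_i=\sum_a\sqrt{\mu_a/k}\;e_a\otimes x_a,\qquad
f_j=\sum_b\sqrt{\mu'_b/k}\;e'_b\otimes x'_b
\end{equation*}
in $\C^d\otimes(\C^d)^{\otimes(k-1)}$, with $\mu_a,\mu_b'>0$. Then
$\rho_i=\sum_a\mu_ae_ae_a^*$, and likewise for $\rho_j$. Put
$g=g_{ij}$, $v_{ab}=\sqrt{\mu_a\mu'_b}$ and $o_{ab}=|\ip{e_a}{e'_b}|^2$.

Since the tensors are symmetric and $k\ge2$, the matrix $\rho_i$ is also a
partial trace of $\sum_a\mu_ax_ax_a^*$, and likewise for $\rho_j$. Thus
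\eqref{eq:monotone} gives
$\sum v_{ab}|\ip{x_a}{x'_b}|^2\le\sum v_{ab}o_{ab}$. By the
Cauchy--Schwarz inequality,
\begin{equation*}
kg\le\sum_{a,b}v_{ab}\,|\ip{e_a}{e'_b}|\,|\ip{x_a}{x'_b}|
\le\sum_{a,b}v_{ab}o_{ab}.
\end{equation*}
Next, we have
\begin{equation*}
\mu_a\min\{\mu'_b,\theta\}+\mu'_b\min\{\mu_a,\theta\}\ge2gv_{ab}-g^2.
\end{equation*}
Indeed, the left side is at least $v_{ab}^2$ if $\mu_a\le\theta$ or
$\mu_b'\le\theta$, and at least $2\theta v_{ab}$ otherwise. Multiply by
$o_{ab}$ and sum. The rank bound gives $\sum o_{ab}\le k$, so that
$X_{ij}\ge2kg^2-kg^2$.
\end{proof}

The corresponding upper bound is elementary.

\begin{lem}\label{lem:cycles}
Suppose that $\sum_{j\ne i}g_{ij}\le R<1$ for all $i$. Then
\begin{equation*}
Q\le\per(g_{ij})\le\exp\Bigl(\frac1{1-R}\sum_{i<j}g_{ij}^2\Bigr),
\end{equation*}
and the second inequality is strict unless $G=I_m$. If $R\le1/2$, the
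right side bounds the permanent of every square submatrix of $(g_{ij})$.
\end{lem}

\begin{proof}
The first inequality is the triangle inequality. The symmetric matrix
$B=(g_{ij})-I_m$ has spectral radius at most $R$. Give a directed cycle
$c$ of length at least two the weight $w(c)$ equal to the product of the
entries along it. Then
\begin{equation*}
\per(g_{ij})\le\prod_c(1+w(c))
\le\exp\sum_{r\ge2}\frac{\tr B^r}r
\le\exp\Bigl(\tr B^2\sum_{r\ge2}\frac{R^{r-2}}r\Bigr).
\end{equation*}
Here $\tr B^2=2\sum_{i<j}g_{ij}^2$, and the last series is less than
$1/(2(1-R))$ for $R>0$.

A bijection between two subsets $S,T$ of $[m]$ decomposes into fixed
points, cycles, and one path of positive length from each element of
$S\setminus T$. The paths from a given element have total weight at most
$R+R^2+\dotsb$, which is at most one if $R\le1/2$. In this case
$\prod_c(1+w(c))$ also bounds the permanent of
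$(g_{ij})_{i\in S,\,j\in T}$.
\end{proof}

\begin{thm}\label{thm:weak}
Let $0<\theta<1/k$ and $0<R<1$ satisfy
\begin{equation}\label{eq:condition}
\frac k2(1-k\theta)(1-R)\exp\Bigl(-\frac{8\theta R}{1-R}\Bigr)\ge1.
\end{equation}
Suppose that $g_{ij}\le\theta$ for $i\ne j$, and that
$\sum_{j\ne i}g_{ij}\le R$ for all $i$. Then
\begin{equation*}
P\ge\exp\Bigl(\frac1{1-R}\sum_{i<j}g_{ij}^2\Bigr)\ge Q,
\end{equation*}
and $P>Q$ if $G\ne I_m$.
\end{thm}

\begin{proof}
Take $\sigma_i$ as in Lemma \ref{lem:truncate}. By \eqref{eq:condition},
Proposition \ref{prop:extensive} applies with $s=k\theta$,
$w_{ij}=g_{ij}^2/(1-R)$ and $\omega=\theta R/(1-R)$. Lemma
\ref{lem:cycles} gives the rest.
\end{proof}

\begin{ex}[$3\le k\le10$]\label{ex:small}
For these $k$ and $\theta=R=1/15$, the left side of \eqref{eq:condition}
is at least $\frac65\cdot\frac{14}{15}\,e^{-4/105}>1$. Hence
\eqref{eq:marcus} holds, for any $m$, provided that
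\begin{equation*}
\sum_{j\ne i}\frac{|\per A_{ij}|}{\sqrt{\per A_{ii}\per A_{jj}}}
\le\frac1{15}\qquad(i\in[m]).
\end{equation*}
\end{ex}

\section{Permanental dominance for wreath products}\label{sec:main}

Throughout this section we put
\begin{equation*}
\kappa=(2^k-1)^{-1/2},\qquad\beta=1-2/k.
\end{equation*}
We have $\kappa^\beta\le2\kappa$. For $k\ge11$ the numbers $\kappa$,
$k\kappa$ and $k^2\kappa$ decrease with $k$, and
\begin{equation}\label{eq:kappa}
\kappa\le0.0222,\qquad k\kappa\le0.2432,\qquad k\kappa^\beta\le0.4864.
\end{equation}
We first show that a minimal counterexample has only weak correlations.

\begin{lem}\label{lem:minimal}
Let $k\ge11$ and $G\ne I_m$. Suppose that
\begin{equation}\label{eq:minimal}
P(S)\le\frac Q{Q([m]\setminus S)}\qquad(S\subset[m]).
\end{equation}
Then $g_{ij}\le1.2\kappa$ for $i\ne j$, and $\sum_{j\ne i}g_{ij}\le0.62$
for all $i$.
\end{lem}

\begin{proof}
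Let $M$ be the maximum of $Q(T)/Q(T-i)$ over all $i\in T\subset[m]$, and
put $\Lambda=M^{1/k}$. By \eqref{eq:minimal} we have $P(S)\le M^{|S|}$, so
that Proposition \ref{prop:rows} applies.

We first bound $\Lambda$. Choose $T$ and $i$ attaining $M$. In
\eqref{eq:del2}, let $S$ consist of those elements of $T-i$ which are among
the $2k$ indices $j\ne i$ with largest $g_{ij}$. Then
\begin{equation*}
\sqrt{M-1}\le\sqrt{2k}+\sqrt M\int_{2k}^\infty\Bigl(\frac kx\Bigr)^{k/2}dx
=\sqrt{2k}+\frac{4k}{k-2}\,2^{-k/2}\sqrt M.
\end{equation*}
The coefficient of $\sqrt M$ is at most $0.109$. Since
$\sqrt{1+(x+y)^2}\le\sqrt{1+x^2}+y$ for $x,y\ge0$, we get
$\sqrt M\le\sqrt{2k+1}+0.109\sqrt M$. Thus
\begin{equation*}
M\le1.26(2k+1)\le1.36^k.
\end{equation*}
The last inequality reads $28.98\le29.4\ldots$ for $k=11$, and follows by
induction for larger $k$. Hence $\Lambda\le1.36$. By \eqref{eq:rows} and
\eqref{eq:kappa}, we also have
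\begin{equation}\label{eq:cut}
\sum_{j\ne i}\min\{g_{ij},\kappa u\}\le0.4864\,\Lambda u^\beta
\qquad(u>0).
\end{equation}

Next we bound the individual entries. Put $\delta_i=Q([m]-i)/Q$ and
$\delta_{ij}=Q([m]-i-j)/Q$ for $i\ne j$. These numbers lie in $(0,1]$.
Lemma \ref{lem:pair} and \eqref{eq:minimal} give
\begin{equation}\label{eq:delta}
g_{ij}^2\delta_{ij}\le\kappa^2(1-\delta_{ij}).
\end{equation}
Let $u=\max_{i\ne j}\sqrt{1-\delta_{ij}}$. Since $G\ne I_m$, we have
$0<u<1$. Moreover, $g_{ij}\sqrt{\delta_{ij}}\le\min\{g_{ij},\kappa u\}$.
We apply \eqref{eq:del1} and \eqref{eq:del3} with $T=[m]$. Together with
\eqref{eq:cut}, they give
\begin{equation*}
\sqrt{1-\delta_i}\le0.662\,u^\beta,\qquad
\sqrt{\delta_j-\delta_{ij}}\le0.662\,u^\beta+\kappa u\le0.685\,u^\beta
\end{equation*}
for all $i\ne j$. Writing
$1-\delta_{ij}=(1-\delta_j)+(\delta_j-\delta_{ij})$, we find
\begin{equation*}
u^2\le(0.662^2+0.685^2)u^{2\beta}\le0.908\,u^{2\beta}.
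\end{equation*}
Therefore $u^2\le0.908^{k/2}\le0.908^{11/2}<0.59$. By \eqref{eq:delta},
$g_{ij}^2\le\frac{59}{41}\kappa^2<1.44\,\kappa^2$, which is the first
assertion.

Finally, put $R=\max_i\sum_{j\ne i}g_{ij}$. The inequality \eqref{eq:cut}
with $1.2$ in place of $u$ gives $R\le0.584\,\Lambda<0.8$. Then
\eqref{eq:del2} with $S=\emptyset$ gives $M\le1+R^2<1.64<1.05^{11}$. Hence
$\Lambda<1.05$, and $R\le0.584\cdot1.05<0.62$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $k\ge11$ and $m\ge1$. For every positive semidefinite Hermitian matrix
$A=(A_{ij})_{1\le i,j\le m}$ with $k\times k$ blocks, the inequality
\begin{equation*}
\per A\ge\per\bigl(\per A_{ij}\bigr)_{1\le i,j\le m}
\end{equation*}
holds. If the diagonal entries of $A$ are positive, then equality holds if
and only if $A_{ij}=0$ for all $i\ne j$.
\end{thm}

\begin{proof}
We prove by induction on $m$ that $P\ge Q$, and that $P>Q$ if $G\ne I_m$.
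If $G=I_m$, as happens when $m=1$, then $P\ge1=Q$ by \eqref{eq:lieb}.
Suppose that $G\ne I_m$ and $P\le Q$. For nonempty $S$, the induction
hypothesis and \eqref{eq:lieb} give
\begin{equation*}
P(S)\,Q([m]\setminus S)\le P(S)\,P([m]\setminus S)\le P\le Q.
\end{equation*}
Thus \eqref{eq:minimal} holds. By Lemma \ref{lem:minimal}, the numbers
$g_{ij}$ satisfy the hypotheses of Theorem \ref{thm:weak} with
$\theta=1.2\kappa$ and $R=0.62$. By \eqref{eq:kappa}, we have
$k\theta<0.3$, $\theta<0.027$ and $8\theta R/(1-R)<0.353$. As
$e^{-0.353}>0.7$, the left side of \eqref{eq:condition} exceeds
\begin{equation*}
5.5\cdot0.7\cdot0.38\cdot0.7=1.0241.
\end{equation*}
Theorem \ref{thm:weak} gives $P>Q$, a contradiction.

If $P=Q$, it follows that $G=I_m$ and $P=1$. Then \eqref{eq:lieb} and
\eqref{eq:first} force $\tr(\rho_i\rho_j)=0$ for $i\ne j$. The ranges of
$\rho_i$ and $\rho_j$ are therefore orthogonal, which means that
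$A_{ij}=0$. The converse is clear.
\end{proof}

\begin{ex}
Let $B=(b_{ij})$ and $C$ be positive semidefinite, of sizes $m$ and
$k\ge11$. Then $\per(B\otimes C)\ge(\per C)^m\per(b_{ij}^k)$. For the
multiplexed matrices of \cite{KW}, this reads
\begin{equation*}
\per(B\otimes\boldsymbol1_k)\ge k!^m\per(b_{ij}^k).
\end{equation*}
\end{ex}

For somewhat larger blocks, the phases of the block permanents can be
discarded. The matrix $(g_{ij})$ need not be positive semidefinite, so we
cannot use Lemma \ref{lem:delete} here.

\begin{thm}\label{thm:abs}
Let $k\ge20$ and $m\ge1$. For every positive semidefinite Hermitian matrix
$A=(A_{ij})_{1\le i,j\le m}$ with $k\times k$ blocks, we have
\begin{equation*}
\per A\ge\per\bigl(|\per A_{ij}|\bigr)_{1\le i,j\le m}.
\end{equation*}
\end{thm}

\begin{proof}
The normalization in the Conventions applies to this inequality as well.
Let $Q^*(T)$ be the largest permanent of a square submatrix of
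$(g_{ij})_{i,j\in T}$, the empty submatrix having permanent one. We prove
$P\ge Q^*([m])$ by induction on $m$, the case $m=1$ being trivial.

Put $R=\max_i\sum_{j\ne i}g_{ij}$, $M=1+R^2$ and $\Lambda=M^{1/k}$. Expand
a submatrix along row $i$ and column $i$, so far as they occur in it. This
gives
\begin{equation*}
Q^*(T)\le\max\{1,R,1+R^2\}\,Q^*(T-i)=M\,Q^*(T-i).
\end{equation*}
Suppose that $P<Q^*([m])$. As in the preceding proof, we then have
\begin{equation*}
P(S)\le\frac{Q^*([m])}{Q^*([m]\setminus S)}\le M^{|S|}
\qquad(S\subset[m]).
\end{equation*}
Lemma \ref{lem:pair} gives $g_{ij}\le\kappa M$ for $i\ne j$. Taking $t=1$
and $t=\kappa M$ in \eqref{eq:rows}, we get
\begin{equation*}
R\le k\Lambda,\qquad
R\le k\Lambda(\kappa M)^\beta\le\frac{2k\kappa M}\Lambda.
\end{equation*}
For $k\ge20$ we have $2k^2\kappa<0.8$. The product of the two inequalities
is thus $R^2\le0.8(1+R^2)$, whence $M\le5$. It follows that
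$g_{ij}\le5\kappa$ and $R\le10k\kappa<0.2$.

With $\theta=5\kappa$ we have $\theta<0.005$ and $k\theta<0.1$. So
\eqref{eq:condition} holds with $0.2$ in place of $R$. Theorem
\ref{thm:weak} and the last assertion of Lemma \ref{lem:cycles} give
$P\ge Q^*([m])$, a contradiction.
\end{proof}

\begin{cor}
Let $k\ge20$, let $K$ be any subgroup of $\sym m$, and let $\chi$ be any
character of $K$, regarded as a character of $\sym k\wr K$. Then
\begin{equation*}
\frac1{\chi(1)}\sum_{w\in\sym k\wr K}\chi(w)\prod_{p=1}^{km}a_{p\,w(p)}
\le\per A
\end{equation*}
for every positive semidefinite Hermitian matrix $A$ of size $km$.
\end{cor}

\begin{proof}
The sum is real and equals
$\sum_{\tau\in K}\chi(\tau)\prod_i\per A_{i\tau(i)}$. Since
$|\chi(\tau)|\le\chi(1)$, Theorem \ref{thm:abs} applies.
\end{proof}

\subsection*{Remarks on this section}

The restriction on $k$ comes from Lemma \ref{lem:minimal}. Its proof
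weighs $O(k)$ effective neighbours against correlations of size
$2^{-k/2}$, and for $k\le10$ our estimates are not strong enough. For
$3\le k\le10$ we have only the partial result of Example \ref{ex:small}.
For $k=2$ the condition \eqref{eq:condition} is never satisfied, so the
present method does not recover Zhang's theorem. Marcus's conjecture is
thus reduced to the nine block sizes $2\le k\le10$, where it remains open
for general $m$.

\end{document}
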